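\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}

\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\rd}{\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Boundary layer touchdown for a clamped MEMS model]{Touchdown in a boundary layer for a\\ fourth-order MEMS model with\\ clamped boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The parabolic fourth-order MEMS equation with clamped boundary conditions is studied for large values of the voltage parameter $\lambda$ in an arbitrary bounded smooth domain of dimension one or two. For every initial value, the touchdown time and the solution up to that time are determined to leading order. It is shown that an initially flat plate touches down at a distance of order $\lambda^{-1/4}$ from its boundary, while its central part stays away from the ground plate. In particular, touchdown occurs at two or more points in an interval and along circles in a disc, as predicted by Lindsay and Lega. The proof rests on H\"older estimates which hold up to the touchdown time and do not depend on $\lambda$ after rescaling. The exact touchdown rate is obtained in one dimension and along circles.
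\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In an electrostatic microelectromechanical system (MEMS), an elastic plate is held along its edge above a rigid ground plate and is pulled towards it by an applied voltage. When the gap is thin and damping dominates inertia, the deflection $u=u(t,x)$ solves
\begin{align}
\partial_t u+B\Delta^2u-T\Delta u&=-\frac{\lambda}{(1+u)^2}\ , & t>0\ ,\quad & x\in\Omega\ ,\label{p1}\\
u=\partial_\nu u&=0\ , & t>0\ ,\quad & x\in\partial\Omega\ ,\label{p2}\\
u(0,\cdot)&=u^0\ , & & x\in\Omega\ ,\label{p3}
\end{align}
see \cite{PB03,LW17}. The constants $B>0$ and $T\ge0$ measure bending and stretching, and $\lambda>0$ is a multiple of the squared voltage. Throughout the paper, $\Omega\subset\RR^d$ is a bounded smooth domain with $d\in\{1,2\}$, and $u^0>-1$ belongs to the space $H_D^2(\Omega)$ of functions in $H^2(\Omega)$ satisfying \eqref{p2}. Lauren\c{c}ot and Walker \cite[Theorem~1.4]{LW14} proved that \eqref{p1}-\eqref{p3} has a unique maximal solution
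$$
u\in C([0,\tau_m),H^2(\Omega))\cap C((0,\tau_m),H^4(\Omega))\cap C^1((0,\tau_m),L_2(\Omega))\ ,
$$
and that $\liminf_{t\to\tau_m}\min_{\bar\Omega}u(t)=-1$ if $\tau_m<\infty$. In that case the plate \emph{touches down}. The \emph{touchdown set} $\cT$ consists of all $x\in\bar\Omega$ such that $u(t_n,x_n)\to-1$ along some sequence $(t_n,x_n)\to(\tau_m,x)$.

When $B=0$, the maximum principle gives a detailed picture of touchdown. For instance, a flat membrane on a ball touches down at the center only \cite{EGG10}. For $B>0$, the simulations and formal expansions of Lindsay and Lega \cite{LL12} suggest a very different behavior. For $u^0=0$ and large $\lambda$, they found touchdown at two points in an interval and on a circle in a disc, at a distance of order $\lambda^{-1/4}$ from the boundary, and with $1+\min u(t)$ of order $(\tau_m-t)^{1/3}$. These formal and numerical studies were extended to general planar domains in \cite{LLS13,Li14}.

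Much less has been proved. In the unit ball $\BB_1$, a positive eigenfunction is available and yields $\tau_m<\infty$ for large $\lambda$, with $\lambda\tau_m\le1/3+O(1/\lambda)$ if $u^0=0$ \cite{LL12,LW14}. For radially symmetric solutions, $\tau_m$ is finite as soon as $\lambda$ exceeds the stationary threshold \cite{LW14}. Touchdown in general domains is stated as an open problem in \cite[Section~2]{LL12}, and \cite{LW14} points out that the behavior near $\tau_m$, in particular touchdown on a circle, is not reached by its methods. The recent work \cite{WZ26} concerns global solutions. We are not aware of any earlier proof that locates the touchdown set of \eqref{p1}-\eqref{p3}.

\bigskip

Our main result describes the solution for large $\lambda$ in an arbitrary domain. Set
$$
L:=(\lambda/B)^{1/4}\ ,\qquad \delta_\Omega(x):=\dist(x,\partial\Omega)\ ,\qquad \bar w(t):=(1-3t)^{1/3}\ .
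$$
Far from the boundary one expects $1+u(t)\approx\bar w(\lambda t)$ when $u^0=0$. Near the boundary one is led to the following problem on the half-line, which contains no parameter:
\begin{equation}\label{half}
\begin{aligned}
\partial_tW+\partial_y^4W&=-W^{-2}\ ,\qquad t>0\ ,\ y>0\ ,\\
W(t,0)=1\ ,\quad \partial_yW(t,0)&=0\ ,\qquad W(0,y)=1\ .
\end{aligned}
\end{equation}
It has a unique maximal positive solution with $W-\bar w\in C([0,\tau_\infty),H^2(0,\infty))$, where $\tau_\infty\in(0,1/3]$; see Section~\ref{sec51}.

\begin{theorem}\label{Tmain}
The following hold:
\begin{itemize}
\item[(i)] $\tau_\infty<1/3$. The function $W$ extends continuously to $t=\tau_\infty$, and $Z:=\{y\ge0\,:\,W(\tau_\infty,y)=0\}$ is a non-empty compact subset of $(0,\infty)$.
\item[(ii)] Fix $\Omega$, $B$, $T$, and $u^0$, and set
$$
\tau_0:=\frac13\min_{\bar\Omega}\,(1+u^0)^3\ ,\qquad \tau_*:=\min\{\tau_0,\tau_\infty\}\ .
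$$
Then $\tau_m<\infty$ for large $\lambda$. As $\lambda\to\infty$, we have $\lambda\tau_m\to\tau_*$ and
\begin{equation}\label{asym}
\big(1+u(s\tau_m,x)\big)^3-W\big(s\tau_*,L\delta_\Omega(x)\big)^3\longrightarrow\big(1+u^0(x)\big)^3-1\ ,
\end{equation}
uniformly with respect to $(s,x)\in[0,1)\times\bar\Omega$.
\item[(iii)] Assume that $\tau_0>\tau_\infty$, which is true for all $u^0\ge0$ by (i). Then
$$
\lim_{\lambda\to\infty}\ \sup_{x\in\cT}\ \dist\big(L\delta_\Omega(x),Z\big)=0\ .
$$
Moreover, there are $c,C,\kappa>0$ such that, for large $\lambda$,
$$
\cT\subset\{c\lambda^{-1/4}\le\delta_\Omega\le C\lambda^{-1/4}\}\ ,\qquad 1+u\ge\kappa\ \text{ in }\ [0,\tau_m)\times\{\delta_\Omega\ge C\lambda^{-1/4}\}\ .
$$
\item[(iv)] If $\tau_0<\tau_\infty$, then $\cT$ accumulates only at minimum points of $u^0$ as $\lambda\to\infty$.
\end{itemize}
\end{theorem}

For an initially flat plate, the constant $\tau_\infty$ and the profile $W$ thus describe touchdown in every domain. By (iii), the boundary layer touches down first even if $u^0$ has a sufficiently shallow negative minimum in the interior. In a ball we obtain the phenomenon observed in \cite{LL12}.

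\begin{corollary}\label{Cring}
Let $\Omega=\BB_1$ and let $u^0$ be radially symmetric with $\tau_0>\tau_\infty$, for instance $u^0=0$. For large $\lambda$, the center is not a touchdown point. If $d=1$, then $\cT$ contains at least two points. If $d=2$, then $\cT$ is a non-empty union of circles centered at the origin. In both cases,
$$
|x|\in1-(B/\lambda)^{1/4}\big(Z+o(1)\big)\ \text{ for }\ x\in\cT\ ,\qquad \min_{\bar\Omega}\,(1+u(t))\asymp(\tau_m-t)^{1/3}\ ,
$$
the last relation being meant as $t\to\tau_m$ with $\lambda$ fixed.
\end{corollary}

The proof relies on two further results, which are valid for every $\lambda>0$. The first one shows that a touchdown profile always exists and that touchdown never reaches the clamped edge.

\begin{theorem}\label{Treg}
Assume that $\tau_m<\infty$ and set $\alpha:=4/3-d/2$. Then $u$ extends to a function on $[0,\tau_m]\times\bar\Omega$ which is H\"older continuous with exponent $\alpha$ in space and $\alpha/4$ in time. Moreover, $\cT=\{x\,:\,u(\tau_m,x)=-1\}$ is a non-empty compact subset of $\Omega$.
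\end{theorem}

\begin{theorem}\label{Trate}
Assume that $\tau_m<\infty$. Assume also that either $d=1$, or $\Omega=\BB_1$, $u^0$ is radially symmetric, and $0\notin\cT$. Then $u(t)$ stays bounded in $C^{4/3}(\bar\Omega)$ as $t\to\tau_m$, and there are $c,C>0$ such that
$$
c\,(\tau_m-t)^{1/3}\le1+u(t,x)\le C\big((\tau_m-t)^{1/3}+\dist(x,\cT)^{4/3}\big)\quad\text{ in }\ [0,\tau_m)\times\bar\Omega\ .
$$
\end{theorem}

The exponents $1/3$ and $4/3$ are those of the self-similar profile computed in \cite{LL12}. For the second-order equation, optimal H\"older estimates were obtained by a different method in \cite{WY24}.

\medskip

Let us describe the proofs. No comparison principle is available, so we must exclude by other means that a singularity forming near the boundary invades the interior in the last instants before $\tau_m$. In Section~\ref{sec2} we bound a localized energy from below in terms of the remaining time. This adapts the concavity method of Levine \cite{Le73}, and its combination with interpolation follows \cite{CL84,GMS04}, where semilinear heat equations are treated. It gives Theorem~\ref{Treg}. In Section~\ref{sec3} we make the estimate uniform in $\lambda$. The difficulty is that the energy flux contains third derivatives, and that the natural bound for it grows too fast near the boundary when $d=2$. We use the sign of the force to control these derivatives, and cut-off functions stretched along the boundary to close the estimate. Theorem~\ref{Trate} is proved in Section~\ref{sec4} by iterating the local energy inequality over scales. In Section~\ref{sec5} we show that $\tau_\infty<1/3$ by Kaplan's method \cite{Ka63}, with the weight $y^3$ in place of an eigenfunction, and then pass to the limit $\lambda\to\infty$.

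\medskip

Some predictions of \cite{LL12,LLS13} are not proved here. We do not show that $Z$ is a single point, so that Corollary~\ref{Cring} does not count the circles or exclude that they fill a thin annulus. We do not determine which points along the boundary layer touch down first, nor do we prove convergence to a self-similar profile. The touchdown rate for general two-dimensional solutions also remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regularity up to touchdown}\label{sec2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $\BB_r(x)$ for the open ball of radius $r$ centered at $x$, and $c$, $C$ for positive constants which may change from line to line. Set
$$
G:=L\Omega\ ,\quad \tau:=\lambda\tau_m\ ,\quad \beta:=\frac{T}{\sqrt{B\lambda}}\ ,\quad v(t,x):=u\Big(\frac t\lambda,\frac xL\Big)\ ,\quad w:=1+v\ .
$$
Then $v(t)\in H_D^2(G)$ and
\begin{equation}\label{eq}
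\partial_tv+\Delta^2v-\beta\Delta v=-w^{-2}\quad\text{ in }\ (0,\tau)\times G\ .
\end{equation}
By linear parabolic theory, $v$ is smooth for $0<t<\tau$ and belongs to $L_2(0,t_1;H^4(G))\cap H^1(0,t_1;L_2(G))$ for $t_1<\tau$. We extend $v$ by zero outside $G$, so that $v(t)\in H^2(\RR^d)$, and we set $v(t):=v(0)$ for $t<0$.

\subsection{A local energy estimate}

Let $\chi\in C^2(\RR^d)$ with $0\le\chi\le1$. Set $\phi:=\chi^4$, fix $m\ge\int_G\phi\,\rd x$ with $m>0$, and write $\langle f\rangle:=m^{-1}\int_G\phi f\,\rd x$. We define
$$
Y:=1+\langle v^2\rangle\ ,\qquad P:=\langle|\Delta v|^2+\beta|\nabla v|^2\rangle\ ,\qquad D:=\langle|\partial_tv|^2\rangle\ .
$$
The error due to the localization is measured by
$$
\Theta:=2\nabla\phi\cdot\nabla\Delta v+\Delta\phi\,\Delta v-\beta\nabla\phi\cdot\nabla v\ ,\qquad S:=\frac1m\int_{G\cap\{\phi>0\}}\frac{\Theta^2}{\phi}\,\rd x\ .
$$
Finally, we set $\cD:=1+D+S$.

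\begin{lemma}\label{Lenergy}
Let $t_1\in(0,\tau)$ and $K\ge1$ be such that
$$
t_1+Y(0)+P(0)+\int_0^{t_1}S\,\rd t\le K\ .
$$
There is $C$ depending only on $K$ such that, for $t\in(0,t_1)$,
\begin{equation}\label{en}
Y(t)\le C\ ,\qquad P(t)\le C\,\cD(t)^{1/4}\ ,\qquad \int_0^t\cD\,\rd s\le C\,(t_1-t)^{-1/3}\ .
\end{equation}
\end{lemma}

\begin{proof}
Set $V:=\langle w^{-1}\rangle$, $F:=\langle w^{-2}\rangle$, and $E:=P/2-V$. We multiply \eqref{eq} by $\phi\,\partial_tv$ and by $\phi v$ and integrate by parts. Since $-vw^{-2}=w^{-2}-w^{-1}$, we find
\begin{equation}\label{id}
E'+D=\frac1m\int_G\Theta\,\partial_tv\,\rd x\ ,\qquad F-V=P+\langle v\,\partial_tv\rangle-\frac1m\int_G\Theta\,v\,\rd x\ .
\end{equation}
The first identity gives $E'\le(S-D)/2$. Hence $E\le K$ on $[0,t_1]$, and
$$
H(t):=1+K-E(t)+\int_0^t\Big(S+\frac12\Big)\,\rd s\quad\text{ satisfies }\quad H\ge1\ ,\quad H'\ge\frac{\cD}{2}\ .
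$$
The second identity and the Cauchy-Schwarz inequality give
$$
V^2\le F\le3V+2E+\sqrt{YD}+\sqrt{YS}\le3V+2K+2\sqrt{Y\cD}\ .
$$
As $Y\cD\ge1$, $P\le2K+2V$, and $H\le C+V$, we conclude that
\begin{equation}\label{HV}
V+P+H\le C\,(Y\cD)^{1/4}\ .
\end{equation}
Now $Y'\le2\sqrt{Y\cD}$, so that \eqref{HV} implies
$$
\frac{Y'}{Y}\le\frac{2\cD}{\sqrt{Y\cD}}\le C\,\frac{H'}{H^2}\ .
$$
Since $H\ge1$, integration yields $Y\le C$, and the bound on $P$ follows from \eqref{HV}. Moreover, \eqref{HV} now gives $H'\ge cH^4$. Integrating over $(t,t_1)$, we obtain $H(t)\le C(t_1-t)^{-1/3}$. It remains to note that $\int_0^t\cD\,\rd s\le2H(t)$.
\end{proof}

Set $\cD(t):=1$ for $t<0$. If $t\le t_1$ and $\rho\in(0,1]$, then \eqref{en} shows that the mean value of $\cD$ over $(t-2\rho^4,t-\rho^4)$ is at most $C\rho^{-16/3}$. By Jensen's inequality,
\begin{equation}\label{mean}
\frac1{\rho^4}\int_{t-2\rho^4}^{t-\rho^4}\big(\rho^4\cD^{1/2}+\rho^2\cD^{1/8}\big)\,\rd s\le C\rho^{4/3}\ .
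\end{equation}

\subsection{The touchdown profile}

\begin{proof}[Proof of Theorem~\ref{Treg}]
Take $\chi\equiv1$ and $m=|G|$, so that $S=0$. Lemma~\ref{Lenergy} applies to every $t_1<\tau$ with the same $K$, and gives $\|\partial_tv\|_2\le C\cD^{1/2}$ and $\|\nabla^2v\|_2\le C\cD^{1/8}$. By \eqref{mean}, the function $v$ satisfies the assumption of Lemma~\ref{Lcamp} in the appendix with $\alpha=4/3-d/2$. The resulting continuity in time shows that $v$ is bounded, and the H\"older estimates follow. The assertions on $\cT$ are then consequences of the continuity of $u$, the equality $\liminf_{t\to\tau_m}\min u(t)=-1$, and \eqref{p2}.
\end{proof}

The right-hand side of \eqref{p1} is now H\"older continuous up to $t=\tau_m$ away from $\cT$. By the local Schauder estimates \cite{So65}, $\partial_tu$ and the space derivatives of $u$ up to order four are therefore bounded on $[\tau_m/2,\tau_m)\times\Omega'$ for each compact set $\Omega'\subset\bar\Omega\setminus\cT$.

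%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates independent of the voltage}\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The constants in the previous proof depend on $|G|$, which is large when $\lambda$ is large. The aim of this section is to remove this dependence. We assume that $L\ge1$ and $\beta\le1$, and we write $\delta(x):=\dist(x,\partial G)$.

\begin{proposition}\label{Punif}
There are $\lambda_0$ and $C$, depending only on $\Omega$, $B$, $T$, and $u^0$, with the following property. If $\lambda\ge\lambda_0$ and $\sigma:=\min\{\tau,1\}$, then
\begin{equation}\label{uh}
|v(t,x)|\le C\ ,\qquad |v(t,x)-v(t',x')|\le C\big(|t-t'|^{1/4}+|x-x'|\big)^\alpha
\end{equation}
on $[0,\sigma]\times\RR^d$, with $\alpha=4/3-d/2$, and
\begin{equation}\label{ud}
\sup_{z\in\RR^d}\int_0^t\int_{\BB_1(z)}\big(|\partial_tv|^2+|\nabla^2v|^2\big)\,\rd x\,\rd s\le C\,(\sigma-t)^{-1/3}\ ,\qquad t\in(0,\sigma)\ .
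\end{equation}
\end{proposition}

\subsection{Third derivatives}

To estimate $S$ we need $\nabla^3v$ in $L_2$. Testing the equation only bounds $w^{-2}$ in $L_1$, which just fails to suffice when $d=2$. The next lemma closes this gap at the price of an arbitrarily small power. For $U\subset G$ we set $U_r:=\{x\in G\,:\,\dist(x,U)<r\}$.

\begin{lemma}\label{Lthird}
Given $a>0$, there are $c_0,C>0$ depending only on $a$ and $\Omega$ with the following property. Let $v\in H^4(G)\cap H_D^2(G)$ with $w:=1+v>0$, and set $h:=\Delta^2v+w^{-2}$. Let $U\subset G$ be measurable and
$$
N\ge1+\|h\|_{L_2(U_1)}+\|v\|_{H^2(U_1)}\ .
$$
Let $\ell\in(0,c_0]$ and assume that either $\delta\ge1$ on $U$ or $\ell\,\|v\|_{H^2(U_1)}\le c_0$. Then
$$
\|\nabla^3v\|_{L_2(U)}\le CN^a\Big(\ell\,\|h\|_{L_2(U_1)}+\ell\,|U_1|^{1/2}+\ell^{-1}\|v\|_{H^2(U_1)}\Big)\ .
$$
\end{lemma}

\begin{proof}
Since $L\ge1$, the boundary of $G$ is smooth at small scales, uniformly in $L$. In particular, if $\varrho$ is small and $\delta(x)\le\varrho$, then $v$ and $\nabla v$ vanish on a fixed proportion of $\BB_{2\varrho}(x)$. The Poincar\'e and Sobolev inequalities then give
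\begin{equation}\label{poinc}
\sup_{\BB_{2\varrho}(x)}|v|\le C\varrho^{2-d/2}\|\nabla^2v\|_{L_2(\BB_{2\varrho}(x))}\ ,\qquad\text{ where }\ \varrho^{2-d/2}\le\varrho\ .
\end{equation}

\textbf{Step 1: Polynomial bounds.} We claim that
\begin{equation}\label{poly}
cN^{-k}\le w\le CN\quad\text{ in }\ U_{1/2}\ .
\end{equation}
Here and below, $k$ is a numerical exponent which may change from line to line. The upper bound is Sobolev's inequality. Let $x\in U_{1/2}$ with $w(x)<1/2$. By \eqref{poinc}, the ball $\BB_\varrho(x)$ lies in $U_1$ for $\varrho:=c/N$ with $c$ small. Testing $w^{-2}=h-\Delta^2v$ by a cut-off function supported in this ball gives
\begin{equation}\label{L1}
\int_{\BB_{\varrho/2}(x)}w^{-2}\,\rd x'\le CN^k\ .
\end{equation}
Thus $\Delta^2v$ is bounded by $CN^k$ in $L_1(\BB_{\varrho/2}(x))$. As $d\le2$, we have $L_1\hookrightarrow H^{-3/2}$ and $H^{5/2}\hookrightarrow C^{3/2}$. Interior elliptic regularity, applied after rescaling to the unit ball, therefore bounds $v$ by $CN^k$ in $C^{3/2}(\BB_{\varrho/4}(x))$. Since $w>0$,
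$$
w(x+\xi)\le w(x+\xi)+w(x-\xi)\le2w(x)+CN^k|\xi|^{3/2}\ ,\qquad |\xi|<\varrho/4\ .
$$
Hence $w\le Cw(x)$ on a ball of radius $cN^{-k}w(x)^{2/3}$ centered at $x$. Inserting this in \eqref{L1} gives $w(x)^{2d/3-2}\le CN^k$. As $2d/3<2$, the claim follows.

\textbf{Step 2: Local estimates.} Cover $U$ by balls $\BB_\ell(x)$ with $x\in U$, such that the balls $\BB_{6\ell}(x)$ have bounded overlap. For $c_0\le1/12$, their intersections with $G$ lie in $U_{1/2}$. We fix one center $x$ and omit it from the notation.

Assume first that $\delta(x)>3\ell$. Using again a cut-off function, we get
$$
\ell^{-d}\int_{\BB_{2\ell}}w^{-2}\,\rd x'\le C\ell^{-d/2}\big(\|h\|_{L_2(\BB_{3\ell})}+\ell^{-2}\|\nabla^2v\|_{L_2(\BB_{3\ell})}\big)\ .
$$
By \eqref{poly}, the supremum of $w^{-2}$ on $\BB_{2\ell}$ is at most $CN^k$ times its mean value. Choose $q\in(1,2]$ with $k(1-1/q)\le a$. Then
$$
\Big(\ell^{-d}\int_{\BB_{2\ell}}w^{-2q}\,\rd x'\Big)^{1/q}\le CN^a\,\ell^{-d}\int_{\BB_{2\ell}}w^{-2}\,\rd x'\ .
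$$
We apply the interior $W_q^4$-estimate to $v$ minus an affine function and use $W_q^4\hookrightarrow H^3$. This gives
\begin{align*}
\|\nabla^3v\|_{L_2(\BB_\ell)}&\le C\ell^{1+d/2}\Big(\ell^{-d}\int_{\BB_{2\ell}}|\Delta^2v|^q\,\rd x'\Big)^{1/q}+C\ell^{-1}\|\nabla^2v\|_{L_2(\BB_{2\ell})}\\
&\le CN^a\big(\ell\,\|h\|_{L_2(\BB_{3\ell})}+\ell^{-1}\|\nabla^2v\|_{L_2(\BB_{3\ell})}\big)\ .
\end{align*}

Assume next that $\delta(x)\le3\ell$. Then $\ell\,\|v\|_{H^2(U_1)}\le c_0$, and \eqref{poinc} with $\varrho=3\ell$ shows that $w\ge1/2$ in $\BB_{6\ell}$ if $c_0$ is small. The local $H^4$-estimate up to the boundary \cite{ADN59} and \eqref{poinc} give
\begin{align*}
\|\nabla^3v\|_{L_2(\BB_\ell\cap G)}&\le C\big(\ell\,\|\Delta^2v\|_{L_2(\BB_{2\ell}\cap G)}+\ell^{-3}\|v\|_{L_2(\BB_{2\ell})}\big)\\
&\le C\big(\ell\,\|1+|h|\|_{L_2(\BB_{2\ell}\cap G)}+\ell^{-1}\|\nabla^2v\|_{L_2(\BB_{6\ell})}\big)\ .
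\end{align*}
Summing the squares of these estimates over the covering completes the proof.
\end{proof}

\subsection{Cut-off functions adapted to the boundary}

Let $R\ge64$ be a number to be fixed later and set $r:=R^{1/2}$. We take $\lambda$ so large, depending on $R$, that for each $z\in\partial G$ the set $G\cap\BB_{10R}(z)$ lies on one side of a graph which stays within distance $1$ of the tangent line at $z$. If $d=1$, we only require that $|G|\ge20R$.

Fix $\theta\in C_0^\infty(-2,2)$ with $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$. Let $\mathcal X$ be the family of the functions
\begin{align*}
\chi(x)&=\theta\Big(\frac{|x-z|}{r}\Big)\ , && z\in G\ ,\ \delta(z)\ge3r\ ,\\
\chi(x)&=\theta\Big(\frac{(x-z)\cdot\nu(z)^\perp}{R}\Big)\,\theta\Big(\frac{(x-z)\cdot\nu(z)}{4r}\Big)\ , && z\in\partial G\ ,
\end{align*}
where the factor containing $\nu(z)^\perp$ is omitted if $d=1$. The \emph{core} of $\chi$ is the set of all $x\in G$ such that $\chi=1$ on $\BB_2(x)$. Set $\Sigma:=\{x\in G\,:\,\delta(x)<1\}$ and $m:=64R^{3/2}$. The following properties hold with constants independent of $R$ and $\lambda$:
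\begin{itemize}
\item[(a)] $|\supp\chi|\le m$;
\item[(b)] $|\nabla\chi|+|\nabla^2\chi|\le CR^{-1/2}$ in $G$, and $|\nabla\chi|+|\nabla^2\chi|\le CR^{-1}$ in $\Sigma$;
\item[(c)] $G\cap\supp\chi$ is covered by at most $CR^{1/2}$ cores and $\Sigma\cap\supp\chi$ by at most $C$ cores, and every point of $G$ lies in a core.
\end{itemize}
Indeed, $\supp\chi$ lies in a rectangle with sides $4R$ and $16r$, whence (a). In $\Sigma$, only the tangential factor varies, whence (b). As for (c), a point $x$ with $\delta(x)\le3r$ lies in the core attached to any $z\in\partial G$ within distance $R/2$ of the projection of $x$ on $\partial G$. A bounded number of cores thus covers all such points in $\supp\chi$. The remaining points are covered by at most $CR/r$ balls of radius $r/2$ with centers in $\{\delta>3r\}$, and each of these balls lies in a core.

\begin{proof}[Proof of Proposition~\ref{Punif}]
For $\chi\in\mathcal X$, let $S_\chi$ and $\cD_\chi$ be the quantities of Section~\ref{sec2} with the above value of $m$. The function
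$$
J(t):=\sup_{\chi\in\mathcal X}\int_0^tS_\chi\,\rd s\ ,\qquad t\in[0,\sigma)\ ,
$$
vanishes at $t=0$. It is continuous because $S_\chi\le C\|v\|_{H^3(G)}^2$. We show that, for a suitable $R$,
\begin{equation}\label{boot}
J(t_1)\le1\quad\Longrightarrow\quad J(t_1)\le1/2\ ,\qquad t_1\in(0,\sigma)\ .
\end{equation}
Until $R$ is fixed, all constants are independent of $R$ and $\lambda$.

Assume that $J(t_1)\le1$. Since $L\ge1$, $\beta\le1$, and $m\ge1$, the quantity $Y(0)+P(0)$ is bounded in terms of $\|u^0\|_\infty$ and $\|u^0\|_{H^2}$ only. Hence Lemma~\ref{Lenergy} applies to all $\chi\in\mathcal X$ with the same $K$. Let $U$ be the core of some $\chi\in\mathcal X$ and write $\cD=\cD_\chi$. By \eqref{en} and the interior $H^2$-estimate for the Laplacian, applied to the extension of $v$ by zero,
\begin{equation}\label{core}
\|\partial_tv\|_{L_2(U_1)}^2\le m\cD\ ,\qquad \|v\|_{H^2(U_1)}^2\le Cm\cD^{1/4}\quad\text{ on }\ (0,t_1)\ .
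\end{equation}
We apply Lemma~\ref{Lthird} with $h=\beta\Delta v-\partial_tv$, $N=C(m\cD)^{1/2}$, and $a=1/16$. On $U\setminus\Sigma$ we take $\ell=c_0\cD^{-3/16}$. On $U\cap\Sigma$ we take $\ell=c\,m^{-1/2}\cD^{-3/16}$, which is admissible for small $c$ by \eqref{core}. We obtain
$$
\|v\|_{H^3(U\setminus\Sigma)}^2\le Cm^{17/16}\cD^{11/16}\ ,\qquad \|v\|_{H^3(U\cap\Sigma)}^2\le Cm^{33/16}\cD^{11/16}\ ,
$$
where $\|v\|_{H^3(A)}^2$ stands for $\sum_{j\le3}\int_A|\nabla^jv|^2\,\rd x$. With $s_j:=2^{-j}t_1$, H\"older's inequality on the intervals $(t_1-2s_j,t_1-s_j)$ and \eqref{en} give
$$
\int_0^{t_1}\cD^{11/16}\,\rd t\le C\sum_{j\ge1}s_j^{5/16}s_j^{-11/48}=C\sum_{j\ge1}s_j^{1/12}\le C\ .
$$
Now let $\chi\in\mathcal X$ be arbitrary. By (b), $\Theta^2/\phi$ is at most $CR^{-1}\sum_{j\le3}|\nabla^jv|^2$, and $R^{-1}$ can be replaced with $R^{-2}$ in $\Sigma$. Summing the above estimates over the coverings in (c), we find
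$$
\int_0^{t_1}S_\chi\,\rd t\le\frac Cm\big(R^{-1}R^{1/2}m^{17/16}+R^{-2}m^{33/16}\big)\le CR^{-13/32}\ .
$$
We fix $R$ so that the right-hand side is at most $1/2$, and then choose $\lambda_0$ accordingly. This proves \eqref{boot}, so that $J\le1/2$ on $[0,\sigma)$ by continuity.

Consequently, \eqref{en}, \eqref{mean}, and \eqref{core} hold for all $t_1<\sigma$ and all cores, with $m$ now fixed. The intersection of $G$ with any unit ball is covered by a bounded number of the sets $U_1$. This gives \eqref{ud}. It also gives the assumption of Lemma~\ref{Lcamp} with $\alpha=4/3-d/2$, since $\|\nabla^2v(0)\|_2\le C$. As $\|v(0)\|_\infty=\|u^0\|_\infty$, estimate \eqref{uh} follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The touchdown rate}\label{sec4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first consider a problem on the real line. Its lower order terms will account for stretching, curvature, and truncation.

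\begin{proposition}\label{Prate}
Let $\tau\in(0,\infty)$ and let $w$ be a bounded positive function with $w-1\in C([0,\tau),H^4(\RR))\cap C^1([0,\tau),L_2(\RR))$. Assume that $h:=\partial_tw+\partial_x^4w+w^{-2}$ satisfies
$$
|h|\le K\big(1+|\partial_xw|+|\partial_x^2w|+|\partial_x^3w|\big)
$$
for some $K>0$. Then the following hold:
\begin{itemize}
\item[(i)] $w(t)$ is bounded in $C^{4/3}(\RR)$, and for $t,t'\in[0,\tau)$ and $x,z\in\RR$,
\begin{equation}\label{up}
w(t',x)\le2w(t,z)+C\big(|t-t'|^{1/3}+|x-z|^{4/3}\big)\ ;
\end{equation}
\item[(ii)] $w(t,z)\ge c\,(\tau-t)^{1/3}$ for $t\in[\tau/2,\tau)$ and $z\in\RR$;
\item[(iii)] if $w(t,z)\to0$ as $t\to\tau$ for some $z$, then $\int_0^\tau\|\partial_tw\|_2^2\,\rd t=\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
For $r\in(0,1]$ and $z\in\RR$, let $\phi=\phi_{r,z}:=1/\cosh((\cdot-z)/r)$. Then $\int\phi=\pi r$, $|\phi^{(j)}|\le C_jr^{-j}\phi$, and $\phi(x+\xi)\le e\,\phi(x)$ for $|\xi|\le r$. We set $f:=h-\partial_tw=\partial_x^4w+w^{-2}$ and introduce the scale invariant quantities
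\begin{gather*}
P:=r^{1/3}\!\int\phi|\partial_x^2w|^2\ ,\qquad Q:=r^{7/3}\!\int\phi|\partial_x^3w|^2\ ,\qquad V:=r^{1/3}\!\int\frac\phi w\ ,\\
D:=r^{13/3}\!\int\phi|\partial_tw|^2\ ,\qquad X:=r^{13/3}\!\int\phi f^2\ ,\qquad E:=\frac P2-V\ .
\end{gather*}
All constants below are independent of $r$ and $z$.

\textbf{Step 1: Estimates at one scale.} Since $w$ is bounded, integration by parts gives $\int\phi|\partial_xw|^2\le C(\int\phi|\partial_x^2w|^2+r^{-1})$. Therefore,
$$
r^{13/3}\int\phi h^2\le C(Q+P+1)\ ,\qquad X\le C(D+Q+P+1)\ .
$$
The function $p:=\partial_x^2w$ satisfies $\partial_x^2p\le f$. Taylor's formula at $x\pm\ell$ thus yields
$$
|\partial_xp(x)|\le\frac1\ell\big(|p(x)|+|p(x+\ell)|+|p(x-\ell)|\big)+\int_{x-\ell}^{x+\ell}|f|\,\rd x'\ .
$$
With $\ell=\varepsilon r$ and $\varepsilon\in(0,1]$, this implies $Q\le C(\varepsilon^2X+\varepsilon^{-2}P)$. For small $\varepsilon$ we deduce
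\begin{equation}\label{QX}
Q\le C\varepsilon^2D+C_\varepsilon(P+1)\ ,\qquad X\le C(D+P+1)\ .
\end{equation}
Multiplying the equation by $\phi\,\partial_tw$, we find as in \eqref{id} that
$$
r^4E'+D=r^{13/3}\int\partial_tw\,\big(2\phi'\partial_x^3w+\phi''\partial_x^2w+\phi h\big)\le C\sqrt{D(Q+P+1)}\ .
$$
Hence $r^4E'+D/2\le C(P+1)$, by \eqref{QX} with $\varepsilon$ small. Next,
$$
V^2\le\pi r^{5/3}\int\phi w^{-2}=\pi r^{5/3}\int\big(\phi f-\phi''\partial_x^2w\big)\le C\sqrt{D+P+1}\ .
$$
Since $P=2E+2V$, we arrive at
\begin{equation}\label{PE}
P+V\le C\big(1+E_++D^{1/4}\big)\ ,\qquad r^4E'+\frac D4\le C(1+E_+)\ .
\end{equation}
When $E\le0$, we have $E^4\le V^4\le C(1+D)$ and so $r^4E'\le C-cE^4$. If $E(t)$ is below a large negative constant, it therefore remains so and satisfies $r^4E'\le-cE^4/2$ on $(t,\tau)$. Integrating this inequality shows that, in any case,
$$
-E(t)\le C+C\Big(\frac{r^4}{\tau-t}\Big)^{1/3}\ .
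$$
Let $A(r)$ be the supremum of $1+E_+$ over $z\in\RR$ and $t\in[0,\tau)$. We have $E(0)\le\|\partial_x^2w(0)\|_2^2$. By \eqref{PE} and Gronwall's lemma, $A$ is thus bounded on compact subsets of $(0,1]$. Moreover, for $0\le t_1\le t_2<\tau$ with $t_2-t_1\le2r^4$,
\begin{align}
1+E_+(t_2)&\le C\big(1+E_+(t_1)\big)\ ,\label{gr}\\
\frac1{r^4}\int_{t_1}^{t_2}D\,\rd t&\le CA(r)+C\Big(\frac{r^4}{\tau-t_2}\Big)^{1/3}\ .\label{diss}
\end{align}

\textbf{Step 2: Iteration over scales.} We indicate the scale by a subscript. Let $\vartheta\in(0,1)$ and $\rho:=\vartheta r$, and fix $z\in\RR$ and $t\in[0,\tau)$. If $t\le2\rho^4$, then $E_\rho(t)\le C$ by \eqref{gr}. Otherwise, \eqref{diss} provides $t'\in(t-2\rho^4,t-\rho^4)$ with $D_r(t')\le C\vartheta^{-6}A(r)$. Since $\phi_{\rho,z}\le\phi_{r,z}$, we infer from \eqref{PE} that
$$
E_\rho(t')\le\vartheta^{1/3}P_r(t')\le C\vartheta^{1/3}A(r)+C\vartheta^{-2}A(r)^{1/4}\ .
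$$
Applying \eqref{gr} at scale $\rho$ between $t'$ and $t$, we obtain
$$
A(\vartheta r)\le C\vartheta^{1/3}A(r)+C\vartheta^{-2}A(r)^{1/4}\ .
$$
Fixing $\vartheta$ small gives $A(\vartheta r)\le A(r)/2+C$. Hence $A$ is bounded on $(0,1]$, and \eqref{QX}, \eqref{PE}, and \eqref{diss} show that
\begin{equation}\label{all}
\int_{t_1}^{t_2}(D+P+X)\,\rd t\le Cr^4\quad\text{ whenever }\ 0\le t_2-t_1\le r^4\le\tau-t_2\ ,\ t_1\ge0\ .
\end{equation}
Set $w(t):=w(0)$ for $t<0$. By \eqref{all}, Lemma~\ref{Lcamp} applies to $w$ with $d=1$ and $\alpha=4/3$. As $w$ is bounded, its conclusions hold for all increments. Assertion (i) follows, where we use $w(t,x)\le w(t,x)+w(t,2z-x)$ to obtain \eqref{up}.

\textbf{Step 3: The cost of a small gap.} Let $t\in[\tau/2,\tau)$ and $z\in\RR$, and write $w(t,z)=\mu^{4/3}$. Let $M\ge1$ be a number to be fixed, and assume that $M\mu\le r\le1$ and $r^4\le t$. For $s\in[t-\mu^4,t]$, \eqref{up} gives $w(s,x)\le C(\mu^{4/3}+|x-z|^{4/3})$. With $\varphi:=\phi_{M\mu,z}\le\phi_{r,z}$, it follows that, at time $s$,
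$$
c\mu^{-5/3}\le\int\varphi w^{-2}=\int\big(\varphi f-\varphi''''w\big)\le C(M\mu)^{1/2}\Big(\int\phi_{r,z}f^2\Big)^{1/2}+C(M\mu)^{-5/3}\ ,
$$
where $c$ and $C$ do not depend on $M$. We fix $M$ so large that the last term is absorbed by the left-hand side. Then $\int\phi_{r,z}f^2\ge c\mu^{-13/3}$, and so
\begin{equation}\label{cost}
\int_{t-\mu^4}^t\int\phi_{r,z}f^2\,\rd x\,\rd s\ge c\mu^{-1/3}\ .
\end{equation}

Take $r:=\min\{1,(\tau-t)^{1/4}\}$. Either $M\mu>r$, or \eqref{cost} and \eqref{all} give $c\mu^{-1/3}\le Cr^{-1/3}$. In both cases $\mu\ge cr$, which is (ii). Finally, for a fixed small $r$, \eqref{QX} and \eqref{PE} give $\int\phi_{r,z}f^2\le C_r(1+\|\partial_tw\|_2^2)$. Letting $t\to\tau$ in \eqref{cost} proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Trate}]
We use the variables of Section~\ref{sec2}. If $d=1$, let $I:=G$. If $d=2$, then $w$ is radially symmetric by uniqueness, and we regard it as a function of $\varrho=|x|\in I:=(0,L)$. In this case $\Delta=\partial_\varrho^2+\varrho^{-1}\partial_\varrho$, and $\Delta^2$ differs from $\partial_\varrho^4$ by derivatives of orders one to three with coefficients bounded on compact subsets of $I$.

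By Theorem~\ref{Treg} and our assumptions, the zeros of $w(\tau)$ form a compact subset of $I$. Choose $\zeta\in C_0^\infty(I)$ with $0\le\zeta\le1$ and $\zeta=1$ near this set. On the closure of $\{\zeta<1\}$, and for $t\in[\tau/2,\tau)$, the function $w$ is bounded away from zero, and its derivatives are bounded by the remark at the end of Section~\ref{sec2}. Hence $1+\zeta(w-1)$ satisfies the assumptions of Proposition~\ref{Prate} on $[\tau/2,\tau)$. The $C^{4/3}$-bound and the lower bound follow from parts (i) and (ii). The upper bound follows from \eqref{up} by taking for $z$ a zero of $w(\tau)$ and letting $t\to\tau$. For times away from $\tau_m$, both bounds hold after adjusting the constants.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Touchdown in the boundary layer}\label{sec5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The problem on the half-line}\label{sec51}

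Fix $\eta\in C_0^\infty(\RR)$ with $0\le\eta\le1$ and $\eta=1$ near $0$. Writing $W=\bar w+(1-\bar w)\eta+q$ turns \eqref{half} into
$$
\partial_tq+\partial_y^4q=(1-\eta)\bar w^{-2}-W^{-2}-(1-\bar w)\eta''''\ ,\qquad q(0)=0\ ,
$$
with clamped conditions at $y=0$. For $t$ in a compact subset of $[0,1/3)$, the right-hand side is a Lipschitz continuous function of $q$ in $L_2(0,\infty)$ on each set where $W$ is bounded away from zero. The usual fixed point argument in $H_D^2(0,\infty)$ gives a unique maximal solution on $[0,\tau_\infty)$ with $\tau_\infty\le1/3$, and
\begin{equation}\label{crit}
\liminf_{t\to\tau_\infty}\ \inf_{y>0}W(t,y)=0\quad\text{ if }\ \tau_\infty<1/3\ .
\end{equation}
For $t<\tau_\infty$, the function $W(t)$ is bounded and $W(t,y)\to\bar w(t)$ as $y\to\infty$.

The next lemma says that clamping the edge makes touchdown happen earlier. The reason is that the weight $y^3$ is non-negative, satisfies the clamped conditions, and solves $\partial_y^4\psi=0$, and that the boundary term it produces has a favorable sign.

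\begin{lemma}\label{Lcubic}
There holds $\tau_\infty<1/3$.
\end{lemma}

\begin{proof}
Choose $\psi\in C^4([0,\infty))$, positive in $(0,2)$, with $\psi(y)=y^3$ near $y=0$ and $\psi(y)=(2-y)_+^5$ for $y\ge1$. Since $\psi''''\ge0$ near $0$ and on $[1,\infty)$, there is $C_0>0$ with $\psi''''\ge-C_0\psi$. Note also that $\int_0^\infty\psi''''\,\rd y=-6$. Set $I_0:=\int_0^\infty\psi\,\rd y$ and, for $R\ge1$,
$$
M_R(t):=\frac1{I_0}\int_0^\infty W(t,Ry)\psi(y)\,\rd y\ ,\qquad \Phi_R(t):=\int_0^\infty\big(W(t,Ry)-1\big)\psi''''(y)\,\rd y\ .
$$
Both $W-1$ and $\psi$ satisfy the clamped conditions at $y=0$. Thus \eqref{half}, integration by parts, and Jensen's inequality give
\begin{equation}\label{MR}
M_R'\le-M_R^{-2}-\frac{\Phi_R}{I_0R^4}\ ,\qquad M_R(0)=1\ .
\end{equation}
As $W>0$, we have $\Phi_R\ge6-C_0I_0M_R$. Hence $M_R'\le C_0M_R$ and $M_R\le e^{C_0/3}$. It follows that $M_R^2\Phi_R$ is bounded from below, uniformly in $R$ and $t$.

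Assume for contradiction that $\tau_\infty=1/3$. We multiply \eqref{MR} by $3M_R^2$ and integrate over $(0,1/3)$. Since $M_R>0$, we obtain
$$
\int_0^{1/3}M_R^2\,\Phi_R\,\rd t\le0\ .
$$
For each $t<1/3$, dominated convergence shows that $M_R(t)\to\bar w(t)$ and $\Phi_R(t)\to6(1-\bar w(t))$ as $R\to\infty$. By Fatou's lemma,
$$
6\int_0^{1/3}\bar w^2(1-\bar w)\,\rd t\le0\ .
$$
This is impossible, because $0<\bar w<1$ in $(0,1/3)$.
\end{proof}

\subsection{The large voltage limit}

Consider sequences $\lambda_n\to\infty$ and $x_n\in\bar\Omega$, and denote the corresponding objects of Sections~\ref{sec2} and~\ref{sec3} by $L_n$, $G_n$, $w_n$, $\tau_n$, and $\sigma_n=\min\{\tau_n,1\}$. After extracting a subsequence, we may assume that
$$
\sigma_n\to\sigma\in[0,1]\ ,\qquad x_n\to x_*\in\bar\Omega\ ,\qquad L_n\delta_\Omega(x_n)\to y_*\in[0,\infty]\ .
$$
We apply a rigid motion to each $G_n$ and define a reference solution $\cW$, with existence time $\tau_{\cW}\ge\tau_*$, as follows.
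\begin{itemize}
\item If $y_*<\infty$, we move the point of $\partial G_n$ closest to $L_nx_n$ to the origin, with inner normal $e_d$. Then $G_n$ converges locally to $\Pi:=\{x_d>0\}$, and $L_nx_n$ converges to $p_*:=y_*e_d$. We set $\cW(t,x):=W(t,x_d)$ in $\Pi$, $\cW:=1$ outside $\Pi$, and $\tau_{\cW}:=\tau_\infty$.
\item If $y_*=\infty$, we move $L_nx_n$ to $p_*:=0$. Then $G_n$ converges locally to $\Pi:=\RR^d$. We set $\tau_{\cW}:=(1+u^0(x_*))^3/3$ and $\cW(t,x):=(3(\tau_{\cW}-t))^{1/3}$.
\end{itemize}
Replace $w_n(t)$ with $w_n(\sigma_n)$ for $t>\sigma_n$. By \eqref{uh}, a subsequence of $(w_n)$ converges locally uniformly in $[0,1]\times\RR^d$ to a function $w_*$. This function equals $1$ outside $\Pi$, and $w_*-1$ satisfies \eqref{uh} and \eqref{ud}.

\begin{lemma}\label{Llimit}
There holds $w_*(t)=\cW(t)$ for $0\le t\le\sigma$ with $t<\tau_{\cW}$.
\end{lemma}

\begin{proof}
The two functions agree at $t=0$, because $u^0$ is uniformly continuous and vanishes on $\partial\Omega$. Assume that they agree on $[0,t_1]$ for some $t_1<\min\{\sigma,\tau_{\cW}\}$. Then $\inf w_*>0$ on $[0,t_1]\times\RR^d$. By \eqref{uh}, the same is true on $[0,t_2]\times\RR^d$ for some $t_2\in(t_1,\min\{\sigma,\tau_{\cW}\})$. Since $\beta\to0$, we may pass to the limit in \eqref{eq} in the sense of distributions in $(0,t_2)\times\Pi$. Thus $q:=w_*-\cW$ solves $\partial_tq+\Delta^2q=bq$ there, with $b$ bounded.

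The function $q$ is bounded and vanishes outside $\Pi$. By \eqref{ud}, $\partial_tq$ and $\nabla^2q$ are bounded in $L_2((0,t_2)\times\BB_1(z))$, uniformly in $z\in\RR^d$. We may therefore test the equation by $\phi q$ with $\phi(x):=\exp(-\sqrt{1+|x|^2})$, which gives
$$
\frac{\rd}{\rd t}\int_\Pi\phi q^2\,\rd x+\int_\Pi\phi|\Delta q|^2\,\rd x\le C\int_\Pi\phi\big(q^2+|\nabla q|^2\big)\,\rd x\ .
$$
Integration by parts shows that $\int\phi|\nabla q|^2\le\varepsilon\int\phi|\Delta q|^2+C_\varepsilon\int\phi q^2$ for each $\varepsilon>0$. Hence $q=0$ on $[0,t_2]$ by Gronwall's lemma. The assertion follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Let $\lambda_n\to\infty$ be any sequence along which $\sigma_n$ converges, and let $\sigma$ be the limit. We are free to choose the points $x_n$ in each step.

\textbf{Step 1: $\sigma\ge\tau_*$.} Assume that $\sigma<\tau_*$. Then $\sigma_n=\tau_n<\infty$ for large $n$, and by Theorem~\ref{Treg} we may take $x_n$ in the touchdown set. Hence $w_*(\sigma,p_*)=0$. But Lemma~\ref{Llimit} gives $w_*(\sigma,p_*)=\cW(\sigma,p_*)>0$, a contradiction.

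\textbf{Step 2: Proof of (i).} Apply Step~1 to $u^0=0$, for which $\tau_*=\tau_\infty$, and take $x_n\in\partial\Omega$. By Lemma~\ref{Llimit} and \eqref{uh}, $W$ is bounded and uniformly H\"older continuous in $[0,\tau_\infty)\times[0,\infty)$. It thus extends to $t=\tau_\infty$, and
\begin{equation}\label{far}
W(t,y)\to\bar w(t)\ \text{ as }\ y\to\infty\ ,\quad\text{ uniformly for }\ t\in[0,\tau_\infty]\ .
\end{equation}
Lemma~\ref{Lcubic} gives $\bar w(\tau_\infty)>0$. Together with \eqref{crit}, \eqref{far}, and $W(t,0)=1$, this proves (i).

Now choose $\zeta\in C_0^\infty(0,\infty)$ with $0\le\zeta\le1$ and $\zeta=1$ near $Z$. As in the proof of Theorem~\ref{Trate}, Proposition~\ref{Prate} applies to $1+\zeta(W-1)$ on $[\tau_\infty/2,\tau_\infty)$. Its part (iii) yields
\begin{equation}\label{inf}
\int_0^{\tau_\infty}\int_{\supp\zeta}|\partial_tW|^2\,\rd y\,\rd t=\infty\ .
\end{equation}

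\textbf{Step 3: $\sigma\le\tau_*$.} We return to a general $u^0$ and assume that $\sigma>\tau_*$. If $\tau_*=\tau_\infty$, we take $x_n\in\partial\Omega$. Otherwise $\tau_*=\tau_0<1/3$, and we take for $x_n$ a fixed minimum point of $u^0$, which lies in $\Omega$. In both cases $\tau_{\cW}=\tau_*$. By Lemma~\ref{Llimit} and \eqref{ud},
$$
\sup_{z\in\RR^d}\int_0^{\tau_*}\int_{\BB_1(z)}|\partial_t\cW|^2\,\rd x\,\rd t\le C(\sigma-\tau_*)^{-1/3}<\infty\ .
$$
This contradicts \eqref{inf} in the first case, and $|\partial_t\cW|^2=(3(\tau_*-t))^{-4/3}$ in the second one. Hence $\sigma=\tau_*<1$ along every such sequence. Consequently, $\tau_m$ is finite for large $\lambda$, and $\lambda\tau_m\to\tau_*$.

\textbf{Step 4: Proof of \eqref{asym}.} It suffices to show that, for arbitrary sequences $\lambda_n\to\infty$, $x_n\in\bar\Omega$, and $s_n\in[0,1)$, the difference of the two sides of \eqref{asym} tends to zero along a subsequence. We may assume that $s_n\to s$. By Lemma~\ref{Llimit}, Step~3, and continuity, the first term in \eqref{asym} converges to $\cW(s\tau_*,p_*)^3$. If $y_*<\infty$, this limit is $W(s\tau_*,y_*)^3$, while $u^0(x_n)\to0$. If $y_*=\infty$, it is $(1+u^0(x_*))^3-3s\tau_*$, while $W(s_n\tau_*,L_n\delta_\Omega(x_n))^3\to1-3s\tau_*$ by \eqref{far}. In both cases the claim follows, and (ii) is proved. By Theorem~\ref{Treg}, \eqref{asym} also holds for $s=1$.

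\textbf{Step 5: Proof of (iii) and (iv).} Let $\tau_0>\tau_\infty$. By \eqref{asym} and \eqref{far}, there is $y_0>0$ such that, for large $\lambda$,
$$
\big(1+u(t,x)\big)^3\ge\tau_0-\tau_\infty\quad\text{ whenever }\ t\le\tau_m\ \text{ and }\ L\delta_\Omega(x)\ge y_0\ .
$$
In particular, $L\delta_\Omega<y_0$ on $\cT$, so that $u^0\to0$ uniformly on $\cT$. Then \eqref{asym} with $s=1$ shows that $W(\tau_\infty,L\delta_\Omega)\to0$ uniformly on $\cT$. Since $W(\tau_\infty)$ is continuous on $[0,y_0]$ and $Z$ is a compact subset of $(0,\infty)$, assertion (iii) follows.

Finally, let $\tau_0<\tau_\infty$ and let $x_n$ be touchdown points for $\lambda_n\to\infty$. Then $\cW(\tau_0,p_*)=0$. Since $W(\tau_0)>0$, this forces $y_*=\infty$ and $(1+u^0(x_*))^3=3\tau_0$, which is (iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cring}]
By uniqueness, $u(t)$ is radially symmetric, and so is $\cT$. This set is non-empty by Theorem~\ref{Treg}. For large $\lambda$, Theorem~\ref{Tmain}~(iii) gives its location and shows that $0\notin\cT$. The rate then follows from Theorem~\ref{Trate}.
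\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{A Campanato-type estimate}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following variant of Campanato's criterion \cite{Ca64} only involves time intervals which stay away from the final time. This is the form needed above, since the dissipation need not be integrable up to touchdown.

\begin{lemma}\label{Lcamp}
Let $\alpha\in(0,2)\setminus\{1\}$ and let $f$ be continuous in $(-\infty,t_1)\times\RR^d$ with $\partial_tf$ and $\nabla^2f$ locally in $L_2$. Assume that, for all $t<t_1$, $x\in\RR^d$, and $\rho\in(0,1]$,
\begin{equation}\label{camp}
\frac1{\rho^4}\int_{t-2\rho^4}^{t-\rho^4}\Big(\rho^4\|\partial_tf(s)\|_{L_2(\BB_\rho(x))}+\rho^2\|\nabla^2f(s)\|_{L_2(\BB_\rho(x))}\Big)\,\rd s\le K\rho^{\alpha+d/2}\ .
\end{equation}
There is $C$ depending only on $\alpha$ and $d$ such that, for $|t-t'|\le1$ and $|\xi|\le1$,
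\begin{align*}
|f(t,x)-f(t',x)|&\le CK|t-t'|^{\alpha/4}\ ,\\
|f(t,x+\xi)+f(t,x-\xi)-2f(t,x)|&\le CK|\xi|^\alpha\ .
\end{align*}
If $f$ is bounded, then $\|f(t)\|_{C^\alpha(\RR^d)}\le C(K+\|f\|_\infty)$.
\end{lemma}

\begin{proof}
Let $f_r$ be the convolution in space of $f$ with a radially symmetric mollifier at scale $r$, supported in $\BB_r(0)$. This convolution preserves affine functions. The Cauchy-Schwarz and Poincar\'e inequalities therefore give, at each point $(s,x)$,
$$
|\partial_tf_r|\le Cr^{-d/2}\|\partial_tf(s)\|_{L_2(\BB_r(x))}\ ,\qquad r^{-1}|\partial_rf_r|+|\nabla^2f_r|\le Cr^{-d/2}\|\nabla^2f(s)\|_{L_2(\BB_r(x))}\ .
$$
Note that \eqref{camp} remains true with $\BB_{2\rho}(x)$ and $CK$ in place of $\BB_\rho(x)$ and $K$. We integrate the derivative of $r\mapsto f_r(t-r^4,x)$ over $(0,\rho)$ and substitute $s=t-r^4$. With $\rho_j:=2^{-j/4}\rho$, the range $\rho_j^4\le r^4\le2\rho_j^4$ contributes at most $CK\rho_j^\alpha$ by \eqref{camp}. Summing over $j\ge1$ yields $|f(t,x)-f_\rho(t-\rho^4,x)|\le CK\rho^\alpha$. Using \eqref{camp} once more for $\partial_tf_\rho$, we obtain
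\begin{equation}\label{appr}
|f(t,x)-f_\rho(s,x)|\le CK\rho^\alpha\quad\text{ for all }\ s\in[t-2\rho^4,t-\rho^4]\ .
\end{equation}
If $t'=t+\rho^4$, then $s=t-\rho^4$ is admissible in \eqref{appr} for both $t$ and $t'$, which gives the first estimate. If $|\xi|=\rho$, then \eqref{appr} bounds the second difference of $f(t)$ by
$$
CK\rho^\alpha+C\rho^{2-d/2}\|\nabla^2f(s)\|_{L_2(\BB_{2\rho}(x))}\ .
$$
Averaging over $s$ and using \eqref{camp} gives the second estimate. The last assertion is the classical description of $C^\alpha$ by second differences \cite[Chapter~V, Section~4]{St70}.
\end{proof}

\end{document}
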